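# Beyond the inverse logarithmic law in a 2D lattice model of dimer granular compaction with friction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the compaction of hard dimers under gravity in the lattice model of Fusco, Fasolino, Gallo, Petri and Rovere, where a system of width $L$ receives one tap of duration $\tau$. Simulations suggested that the final porosity vanishes as $1/\ln\tau$ and that friction lowers the final density linearly. We prove that neither law holds asymptotically. There is an exponent $a$ such that, for $\tau\ge L^a$, the bulk porosity decays at least exponentially in the first stage of the tap, down to an inverse power of $L$. The final porosity is $O(1/\ln^2L)$, which is $O(1/\ln^2\tau)$ for taps of polynomial duration. These bounds hold for arbitrary initial arrangements and for friction coefficients $\mu$ up to order $L/\ln L$. For stronger friction the final porosity is $O(e^{-cL/\mu})$. At fixed $L$ and without friction it is bounded by an inverse power of $\tau$. The proofs rest on a geometric fact: a dimer can be carried through any packing while only a bounded number of other dimers are out of place.

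## I. Introduction

A shaken pile of grains becomes denser very slowly. Tapping experiments are commonly fitted by an inverse logarithm [1], and similar curves appear in frustrated lattice gases [2,3], in models of anisotropic grains [4] and in models with friction [5]. It is harder to decide whether the logarithm is a true asymptotic law. In a one-dimensional facilitated model it fails at long times [6]. A local density approximation predicts either a logarithm or a power law, depending on how the mobility is assumed to vanish near close packing [7].

Fusco *et al.* [8] introduced a model in which the mobility is set by geometry alone: hard dimers slide on the square lattice without rotating. From simulations at $L=100$ they proposed that a long frictionless tap leaves the saturation density

$$\rho_\infty(\tau)\simeq 1-\frac{B}{\ln(\tau/\tau_r)},\qquad B\simeq0.6,\quad \tau_r\simeq18. \tag{1}$$

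With friction they found $\rho_\infty\simeq0.71-0.073\mu$ for $\mu>0.4$ at $\tau=150$. Later work showed that transport by sliding dimers is delicate. A single vacancy is confined to a tree [9], and on the triangular lattice vacancy clusters of any size can be trapped [10]. We know of no rigorous bound on the density in the model of Ref. [8].

Here we prove that the model compacts better than Eq. (1) allows, and that a fixed friction does not prevent this. The main new step is a construction that moves one dimer through an arbitrary packing. It is inspired by the mobile vacancy clusters of kinetically constrained lattice gases [11,12]. Those constructions do not apply directly, because the room made by removing dimers depends on their orientations, which are conserved. We combine our construction with the entropy method of Guo, Papanicolaou and Varadhan [13] and the canonical paths of Jerrum and Sinclair [14].

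Section II defines the model. Section III states and proves the bounds without friction, Sec. IV extends them to friction, and Sec. V lists what remains open.

## II. Model

The cells are the points $(x,y)$ with $x\in\mathbb Z_L$ and $y=1,2,\dots$, where $L$ is even. There is a wall at the bottom and no lid. A *position* $e$ is a pair of adjacent cells, with orientation $o\in\{H,V\}$ and height $y_e$ equal to the mean of their two rows. A configuration $\sigma$ is a finite set of disjoint positions, its dimers. Its energy is $E(\sigma)=\sum_{e\in\sigma}y_e$, and $n_o(\sigma)$ counts its dimers of orientation $o$.

The initial configuration is arbitrary within the first $L$ rows. We require only that the conserved numbers $n=(n_H,n_V)$ are both at least $L^2/10$. The deposition used in Ref. [8] gives about $0.147L^2$ for each. We write $|n|=n_H+n_V\le L^2/2$.

We use the rates of Ref. [8] in continuous time, with its default choice of equal initial upward and downward rates. Fix the horizontal amplitude $h\in(0,1)$. For $t<\tau$ each dimer attempts a unit step up, down, left or right at rates $p_{up}$, $p_{down}$, $p_h/2$ and $p_h/2$, where

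$$p_{up}=\frac{1-h}{2}\Big(1-\frac t\tau\Big),\qquad p_{down}=p_{up}+\frac t\tau,\qquad p_h=h\Big(1-\frac t{t_0}\Big)_+,\qquad t_0=\frac{h\tau}{h+\mu}. \tag{2}$$

A step that causes no overlap is performed and is called a *slide*. For $t\ge\tau$ only downward slides occur, at rate one.

Let $U(\sigma)$ be the number of vacant cells in the rows $y\le0.3L$. As in Ref. [8], $\rho(t)$ is the mean occupied fraction of these rows, and $\rho_\infty$ is its final value. We call $1-\rho$ the porosity.

At each $t<\tau$ the rates satisfy detailed balance with respect to $e^{-g(t)E}$, where $g=\ln(p_{down}/p_{up})$. This effective gravity increases from $0$ to $\infty$. For $t\le\tau/2$,

$$t/\tau\le g(t)\le Ct/\tau,\qquad \dot g\le C/\tau. \tag{3}$$

Throughout, $C$ and $c$ are positive constants that depend only on $h$, and $L$ exceeds such a constant.

## III. Compaction dynamics without friction

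**Theorem 1.** *Let $\mu=0$. There are constants $a$ and $\gamma\in(0,1)$ such that, with $T=\gamma\tau\ln L/L$, the following hold for all $\tau\ge L^a$.*

*(a) For $0\le t\le T$,*
$$1-\rho(t)\le C\exp\Big(-\frac{Lt}{200\,\tau}\Big). \tag{4}$$

*(b) The saturation density satisfies*
$$1-\rho_\infty\le \frac{C}{\ln^2L}. \tag{5}$$

*(c) For each $L$ there are $C_L,\gamma_L>0$ such that $1-\rho_\infty\le C_L\tau^{-\gamma_L}$.*

For $\tau=L^b$ with $b\ge a$, part (b) gives $1-\rho_\infty\le Cb^2/\ln^2\tau$. Equation (1) with fixed $B>0$ and $\tau_r\ge1$ would give at least $B/\ln\tau$, so it fails in large systems. Part (c) excludes it as the long-tap limit even if $B$ and $\tau_r$ depend on $L$. Part (a) shows that the porosity is at most $CL^{-\gamma/200}$ at time $T$.

We first show that distant jumps of a dimer can be made cheaply by slides. We then find a time at which all such jumps are nearly balanced, and deduce that the free energy is nearly minimal there. A Lyapunov function controls the rest of the tap.

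### A. Moving one dimer through the packing

A *relocation* moves a dimer $e\in\sigma$ to a vacant position $e'$ of the same orientation. Its *range* is $|y_e-y_{e'}|$. Set

$$s=10^5,\qquad \ell=2s+6,\qquad N=2s(s-2),\qquad W=16\ell^2L .$$

**Lemma 1.** *There is an absolute constant $K$ with the following property. For $D\ge W$, every relocation of range at most $D$ can be carried out by slides so that each intermediate configuration differs from $\sigma$ by at most $K$ dimers, all within $3D$ rows of $e$.*

*Proof.* Every slide can be undone, so every operation below is reversible.

*Digging.* An empty $3\times3$ square can be shifted by one step if we pull into it, one at a time, the dimers covering the three new cells, and carry each away.

- A dimer perpendicular to the new line slides in along its axis.
- A dimer contained in the three cells slides in sideways.
- A dimer that lies along the line and sticks out is taken last, when the middle cell is free. It slides once along its axis and then sideways.

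We can thus dig a tunnel along any lattice path, provided the removed dimers can be stored. Dimers of both orientations move freely in the tunnel.

*Boxes.* A box is an $\ell\times\ell$ square, made of a frame of width 3 and a $2s\times2s$ core. The core is divided into $s$ *shelves* of two rows each. A shelf holds $2s$ dimers of either one orientation, pushed in from the frame in a fixed order.

Consider a straight or L-shaped chain of boxes $B_0,\dots,B_m$, in which neighbours face each other across a gap one cell wide. A box *owns* the dimers of $\sigma$ that meet it, and no dimer has two owners. The vector $a_i$ of the numbers owned by $B_i$ satisfies

$$|a_i|\le \ell^2/2+2\ell\le N+10\ell .$$

A box is *closed* if it is as in $\sigma$. It is *open with load* $x=(x_H,x_V)$, where $|x|\le N$, if the only dimers meeting it are $x$ dimers stacked on its shelves, with at most one partly filled shelf of each orientation. Its *room* is then $N-|x|$. An open box always has an empty shelf, so its shelves can be permuted. Hence all open states with the same load are connected.

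Say that $B_i$ and $B_j$ are *$d$-linked* if the following operations are possible whenever the boxes between them are closed.

- **(T)** If both are open, with total room at least $d$, their combined load can be redistributed in any way that fits.
- **(O)** If one is open with room at least $2d$ and the other is closed, the other can be opened.

These operations may disturb only the part of the chain from $B_i$ to $B_j$, and must restore the boxes and gaps in between. For (T) it suffices to transfer one dimer to a box that has room for it. If $d\ge10\ell$, the total room after (O) is at least $d$, so (T) can follow.

*Neighbours are $10\ell$-linked.* For (T), dig a door across the middle of the gap from a box with room at least 3. This removes at most two dimers, which lie along the gap. Carry the chosen dimer across and put these two back.

For (O), dig the door and then the whole frame of the closed box. This sends fewer than $12\ell$ dimers to the open box. Next empty the shelves $r=1,\dots,s$ from the top. The dimers meeting shelf $r$, taken row by row, slide up into the empty shelf $r-1$, or into the frame if $r=1$, and go to the open box.

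After stage $r$, refill the first $\min(r-1,s-2)$ shelves as far as possible, using batches of $2s$ core dimers of one orientation. The first $r$ shelves met at most $(2r+1)s$ dimers. So at most $5s$ core dimers remain in the open box after a stage, and at most $9s$ are there during one. Since $12\ell+9s<20\ell$, the room suffices. Finally shut the door.

*Ferries.* Let $i=i_0<\dots<i_r=j$, and suppose that consecutive boxes of this list are $d$-linked, with $d\ge10\ell$. Suppose that its inner boxes all satisfy the same one of three conditions:

1. each owns at least $4d$ horizontal dimers;
2. each owns at least $4d$ vertical dimers;
3. each owns at most $N-3d$ dimers.

We claim that $B_i$ and $B_j$ are $10d$-linked.

Put $v=(4d,0)$, $(0,4d)$ or $(0,0)$ in the three cases. A *ferry with cargo* $q$, where $|q|\le d$, is an inner box $B_k$ that is open with load $a_k-v+q$, all other boxes between $B_i$ and $B_j$ being closed. Its room is at least $2d$.

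The ferry can advance to the next inner box in either direction. Indeed, by (O) and (T), ferries with the same cargo at the two boxes lead to a common state with both boxes open. In the same way, an end box with load $x$ and room at least $4d$ can launch a ferry with any cargo $q\le x$, keeping the load $x+v-q$. The reverse operation absorbs a ferry.

To obtain (T) for $B_i$ and $B_j$, launch a ferry from an end with room at least $5d$. Take it to the other end, load or unload one dimer there, and bring it back to be absorbed. To obtain (O), send an empty ferry from the open end and use it to open the closed end. At most $10\ell\le d$ dimers do not fit there, and the ferry brings them back. This proves the claim.

*Three levels suffice.* Give a box type H if it owns at least $4000\ell$ horizontal dimers. Otherwise give it type V if it owns at least $4000\ell$ vertical dimers. The remaining boxes own fewer than $8000\ell\le N-30\ell$ dimers. Apply the claim three times.

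- By condition 3, two boxes with no H or V box between them are $100\ell$-linked.
- By condition 2, two boxes with no H box between them are $1000\ell$-linked.
- By condition 1, any two boxes are $10^4\ell$-linked.

Each level uses at most two inner boxes at a time. Hence at most eight boxes, including the ends, are disturbed at any moment.

*The relocation.* The $W$ rows above $e$ contain at least $2L^2$ disjoint squares of side $2\ell$. One of them, $P$, meets neither $\sigma$ nor $e'$. Let $B_m$ have $e$ in its lower left corner. The grid of boxes of period $\ell+1$ through $B_m$ has a box $B_0\subset P$. Join the two by a chain that takes the shorter way round the cylinder.

In $\sigma$, the box $B_0$ is open and empty. In the configuration with $e$ removed and parked on a shelf of $B_0$, it is open with one dimer. Since $N-1\ge2\cdot10^4\ell$, operations (O) and (T) take both configurations to the same state. So $e$ can be parked in $P$, with everything else restored. The parked dimer moves freely in $P$, and the reverse of the same construction delivers it to $e'$. ∎

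### B. A time at which all currents are small

For a law $\nu$ on configurations with numbers $n$, let $E(\nu)$ be the mean energy and $S(\nu)$ the Shannon entropy. Put

$$F_g(\nu)=gE(\nu)-S(\nu),\qquad \phi(\lambda)=\ln\sum_{\sigma:\,n(\sigma)=n}e^{-\lambda E(\sigma)}.$$

The quantity $F_\lambda(\nu)+\phi(\lambda)$ is a relative entropy, so it is nonnegative.

Let $\nu_t$ be the law at time $t$. The master equation gives

$$\frac{d}{dt}F_{g(t)}(\nu_t)=\dot g\,E(\nu_t)-I,\qquad I=\sum(j-j')\ln\frac j{j'}\ge0 .$$

The sum runs over pairs of configurations joined by a slide, and $j,j'$ are the probability fluxes in the two directions. Heights have Poisson tails at finite times, so $E$ and $S$ are finite.

For $0<\lambda<g(t)$ define

$$J_\lambda(t)=\frac{F_{g(t)}(\nu_t)+\phi(\lambda)}{g(t)-\lambda}=E(\nu_t)+\frac{F_\lambda(\nu_t)+\phi(\lambda)}{g(t)-\lambda}.$$

Differentiating, we find

$$E(\nu_t)\le J_\lambda(t),\qquad \dot J_\lambda\le-\frac{I}{g-\lambda}. \tag{6}$$

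The energy cannot rise after the tap. Thus $J_\lambda(t)$ bounds the mean energy at all later times.

Put $u=L^{1/100}$. Using Eq. (3), choose $\gamma$ so small that $e^{g(T)W}\le u$.

**Lemma 2.** *Let $a$ be large enough and $2\tau/L\le t\le T$. There is a time $t_*\in[(1-2/L)t,(1-1/L)t]$ such that, with $g=g(t_*)$, $\nu=\nu_{t_*}$ and $Y_1=W+\lceil4\ln L/g\rceil$,*

$$\sum_{\sigma,e,e'}\Big|\nu(\sigma)-e^{g(y_{e'}-y_e)}\nu(\sigma-e+e')\Big|\le L^{-10}. \tag{7}$$

*The sum runs over all relocations of range at most $Y_1$.*

Note that $1/L\le g\le C\ln L/L$ and $gY_1\le5\ln L$.

*Proof.* Take $\lambda=g(\sqrt\tau)/2$. Dimers rise at rate at most one, so $E(\nu_{\sqrt\tau})\le L^2(L+\sqrt\tau)$. Also $\phi(\lambda)\le|n|\ln(2L/\lambda)$. Therefore

$$J_\lambda(\sqrt\tau)\le CL^2\sqrt\tau\,\ln\tau. \tag{8}$$

By Eq. (6), the integral of $I$ from $\sqrt\tau$ to $\tau/2$ obeys the same bound. The stated interval has length at least $\tau/L^2$, so it contains a time with $I(t_*)\le CL^4\tau^{-1/2}\ln\tau$.

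We have $(j-j')\ln(j/j')\ge(j-j')^2/(j+j')$, and the total flux is at most $L^2$. The Cauchy–Schwarz inequality gives $\sum|j-j'|\le L\sqrt I$. All rates at time $t_*$ are at least $c/L$. With $f=\nu e^{gE}$, detailed balance then yields

$$\sum_{\text{slides }\sigma\to\sigma'}e^{-gE(\sigma)}|f(\sigma)-f(\sigma')|\le CL^2\sqrt I .$$

Each term of Eq. (7) equals $e^{-gE(\sigma)}|f(\sigma)-f(\sigma-e+e')|$. Expand it along the path of Lemma 1, with loops erased. Energies on this path exceed $E(\sigma)$ by at most $6KY_1$, which costs a factor at most $L^{30K}$.

A given slide is used by at most $(CLY_1)^{2K+2}$ relocations, since $\sigma,e,e'$ are recovered by naming $2K+2$ positions within $6Y_1$ rows of it. The left side of Eq. (7) is therefore at most a fixed power of $L$ times $\sqrt{I(t_*)}$. This is below $L^{-10}$ for large $a$. ∎

### C. The free energy at that time

We need an $\ell^1$ form of the argument of Ref. [14].

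**Lemma 3.** *Let $\pi$ be the Gibbs law on the matchings of a graph with $m$ edges and activities $0<w_e\le\bar w$, where $\bar w\ge1$. For every law $\alpha$ on matchings,*

$$\|\alpha-\pi\|_1\le2(m+1)^3\bar w^3\sum_{e,\eta}|\alpha(\eta+e)-w_e\alpha(\eta)|,$$

*where the sum runs over matchings $\eta$ to which $e$ can be added.*

*Proof.* With $f=\alpha/\pi$, the left side is at most $\sum_{\eta,\eta'}\pi(\eta)\pi(\eta')|f(\eta)-f(\eta')|$. Transform $\eta$ into $\eta'$ by treating the components of their symmetric difference in a fixed order. Along each component add the edges of $\eta'$ consecutively, first removing the edges of $\eta$ that are in the way. A component consisting of one edge of $\eta$ is simply removed.

Consider a step between $\psi-e$ and $\psi$. It changes $f$ by $|\alpha(\psi)-w_e\alpha(\psi-e)|/\pi(\psi)$. The complement of $\psi$ in the multiset $\eta+\eta'$ becomes a matching $\chi$ after deleting at most three edges: two next to the edge about to be added, and one where a cycle was started. Hence $\pi(\eta)\pi(\eta')\le\bar w^3\pi(\psi)\pi(\chi)$.

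The step, $\chi$ and the deleted edges determine $(\eta,\eta')$ up to the two colourings of the current component. Summing over $\chi$ proves the lemma. ∎

For $z=(z_H,z_V)$, give a position of orientation $o$ the activity $w_e=z_oe^{-gy_e}$. Let $\Xi_g(z)$ be the partition function of all finite configurations, and set

$$\Phi(g)=\min_z\,[\ln\Xi_g(z)-n\cdot\ln z].$$

The minimum exists because $n$ is interior to the convex hull of the possible dimer numbers. At the minimum, the mean numbers equal $n$.

**Lemma 4.** *Let $\nu'$ be the law $\nu$ of Lemma 2, conditioned on having no dimer above height $Y_1$. Then $\|\nu-\nu'\|_1\le CL^{-2}$, and*

$$F_g(\nu')\le-\Phi(g)+L^2/\sqrt u. \tag{9}$$

*Proof. Step 1: few dimers are high.* For an integer $Z\in[W,Y_1]$, let $k_Z$ count the dimers above height $Z$. Each such dimer $e$ can be relocated to at least $L^2$ positions with heights in $[y_e-Z,\,y_e-Z+W)$. Each resulting pair $(\sigma-e+e',e')$ arises from at most $LW$ choices of $e$. Equation (7) gives

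$$L^2\langle k_Z\rangle\le e^{-g(Z-W)}|n|LW+L^{-10},$$

and so

$$\langle k_Z\rangle\le CL^2e^{-g(Z-W)}. \tag{10}$$

Taking $Z=Y_1$ proves the first assertion. The law $\nu'$ also satisfies Eq. (10). It satisfies Eq. (7), with the bound doubled, for relocations between heights at most $Y_1$. Averages now refer to $\nu'$.

*Step 2: the high dimers form a reservoir.* Put $Y=W+\lceil30\ln u/g\rceil$. Let $\xi$ be the set of dimers at height at most $Y$, and let $\bar\nu$ be its law. The reservoir consists of the positions with heights in $(Y,Y_1]$. The sum of $e^{-gy_{e'}}$ over its positions of orientation $o$ satisfies

$$A_o\asymp(L/g)e^{-gY},\qquad L^2u^{-32}\le A_o\le L^2 .$$

The fraction $\beta$ of this sum that is blocked by dimers is at most $C(g/L)k_{Y-1}$. By Eq. (10), $\langle\beta\rangle\le Cu^{-30}\ln L$.

Fix a position $e$ of orientation $o$ in the rows below $Y$. Take the differences in Eq. (7) for relocations from $e$ to the reservoir, and multiply them by $e^{-gy_{e'}}/A_o\le1$. Sum over $e'$ and over the dimers above $Y$. A configuration with lower part $\xi$ is reached once for each of its $n_o-n_o(\xi)$ reservoir dimers of orientation $o$. Therefore

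$$\sum_\xi\Big|\bar\nu(\xi+e)-\frac{n_o-n_o(\xi)}{A_o}\,e^{-gy_e}\,\bar\nu(\xi)\Big|\le\langle\beta\rangle+2L^{-10}, \tag{11}$$

where $\xi$ ranges over the sets to which $e$ can be added.

*Step 3: blocks are close to equilibrium.* Tile the rows below $Y$ with square blocks of side $R=\lfloor u\rfloor$, leaving fewer than $R$ rows and columns over. Fix a block and write $\xi=\omega+\eta$, where $\eta$ consists of the dimers contained in the block. Given $\omega$, the set $\eta$ is a matching of the graph $G_\omega$ formed by the cells of the block that $\omega$ leaves free. Define

$$z_o(\omega)=\frac{L+n_o-n_o(\omega)}{A_o},\qquad w_e(\omega)=z_o(\omega)e^{-gy_e}.$$

Then $|\ln w_e|\le C\ln L$ at all heights up to $Y_1$. Replacing the coefficient in Eq. (11) by $w_e(\omega)$ costs at most $(L+R^2)/A_o$. So for each $e$ in the block,

$$\sum_{\omega,\eta}|\bar\nu(\omega+\eta+e)-w_e(\omega)\bar\nu(\omega+\eta)|\le u^{-29}.$$

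Equation (10) gives $\langle z_o\rangle\le CgLe^{gW}\le Cu\ln L$. Hence both $z_o$ are at most $u^3$, except with probability at most $1/u$.

For the unexceptional $\omega$, apply Lemma 3 with $m\le2u^2$ and $\bar w=u^3$. They contribute at most $Cu^{8+9-29}$ to the mean $\ell^1$ distance between the conditional law of $\eta$ and the Gibbs law $\pi_\omega$ on $G_\omega$. This mean distance is therefore at most $3/u$.

*Step 4: entropy.* The entropy of $\pi_\omega$ is $\ln Z(G_\omega)$ minus the mean of $\sum_{e\in\eta}\ln w_e$, where $Z$ denotes the partition function. By Fano's inequality, two laws on $2^m$ points at $\ell^1$ distance $\delta$ have entropies differing by at most $m\delta+1$. Thus

$$S(\eta\,|\,\omega)\ge\Big\langle\ln Z(G_\omega)-\sum_{e\in\eta}\ln w_e\Big\rangle-CR\ln L. \tag{12}$$

We make two replacements in Eq. (12), each at a cost of at most $CR\ln L$.

- Replace $z_o(\omega)$ by $z_o(\xi)=[L+n_o-n_o(\xi)]/A_o$, which is the same for all blocks. This changes $\ln z_o$ by at most $R^2/L$.
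- Replace $G_\omega$ by the whole block. This adds $O(R)$ edges, and adding an edge multiplies $Z$ by at most $1+w_e$.

By the chain rule, $S(\nu')$ is at least the sum of $S(\eta|\omega)$ over the blocks. At most $CLY/R$ positions of height at most $Y$ are not contained in a block. The activities of all positions above $Y$ sum to at most $C(L+k_Y)$.

So, up to an error $C(LY/R+k_Y)\ln L$, the sum of $\ln Z$ over the blocks is $\ln\Xi_g(z(\xi))$. Up to the same error, the sum of $\ln w_e$ over their dimers is $n\cdot\ln z(\xi)-gE(\sigma)$. Since $Y\le5L\ln L$ and $\langle k_Y\rangle\le CL^2u^{-30}$,

$$S(\nu')-gE(\nu')\ge\big\langle\ln\Xi_g(z(\xi))-n\cdot\ln z(\xi)\big\rangle-\frac{CL^2\ln^2L}{u}.$$

The expression being averaged is at least $\Phi(g)$ for every $\xi$. This proves Eq. (9). ∎

### D. Equilibrium estimates

For a real level $y_*$ define

$$Q_{y_*}(\sigma)=\tfrac12\sum_{\text{vacant cells}}(y_*-y)_++\tfrac12\sum_{\text{occupied cells}}(y-y_*)_+,\qquad G(y_*)=\frac L2\sum_{y\ge1}(y_*-y)_+ .$$

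Every configuration satisfies $E(\sigma)=|\sigma|y_*-G(y_*)+Q_{y_*}(\sigma)$. The function $|n|y_*-G(y_*)$ attains its maximum $E_0\le L^3$ at $y_F=\lceil2|n|/L\rceil\ge0.4L$. For configurations with numbers $n$ we thus have

$$E-E_0=Q_{y_F}\ge LU/20. \tag{13}$$

**Lemma 5.** *Let $1/L\le g\le1$. Then*

$$\phi(g/2)\le\Phi(g)+gE_0/2+CL/g. \tag{14}$$

*Moreover, every law $\nu$ on configurations with numbers $n$ satisfies*

$$\langle U\rangle_\nu\le F_g(\nu)+\Phi(g)+CL^2e^{-gL/20}. \tag{15}$$

*Proof.* Write the minimizer as $z_o=\kappa_oe^{gy_*}$, with $\max(\kappa_H,\kappa_V)=1$. Let $\Gamma_\lambda$ be the Gibbs law with activities $\kappa_oe^{\lambda(y_*-y_e)}$. Summing over all finite configurations, put

$$\Omega(\lambda)=\ln\sum_\sigma\kappa^{n(\sigma)-n}e^{-\lambda Q_{y_*}(\sigma)},\qquad \Delta=E_0-|n|y_*+G(y_*)\ge0,$$

where $\kappa^x=\kappa_H^{x_H}\kappa_V^{x_V}$. The identity for $E$ gives

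$$\Phi(g)+gE_0=\Omega(g)+g\Delta,\qquad \phi(\lambda)+\lambda E_0\le\Omega(\lambda)+\lambda\Delta. \tag{16}$$

We first show that $\kappa_H\ge c$. Use the trial values $\kappa=(1,1)$ and $y_*=y_F$, and allow each cell independently its five possible states. This gives $\Phi(g)+gE_0\le CL^2$. If $\kappa_V=1$, the packing of all rows up to $2\lfloor y_*/2\rfloor$ by vertical dimers gives $\Omega(g)\ge n_H\ln(1/\kappa_H)-gL$. Since $n_H\ge L^2/10$, the claim follows.

Next we use the standard switching argument for matchings [15,16]. Let two cells $x,x'$ form a horizontal position $e$. Take one configuration with $x$ vacant and a second with $x'$ vacant, and exchange their dimers along the alternating path that starts at $x$. The lattice is bipartite, so this path avoids $x'$. Both cells are now vacant in the second configuration, and we add $e$ to it.

This map is injective and multiplies the weight by $w_e$. Hence $w_e\Pr(x\text{ vacant})\Pr(x'\text{ vacant})\le1$. The two probabilities are equal by translation invariance. Also, a position is occupied with probability at most its activity. Under $\Gamma_\lambda$ with $\lambda\le1$, a cell in row $y$ therefore satisfies

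$$\Pr(\text{vacant})\le Ce^{-\lambda(y_*-y)/2},\qquad \Pr(\text{occupied})\le Ce^{-\lambda(y-y_*)}. \tag{17}$$

It follows that $-\Omega'(\lambda)=\langle Q_{y_*}\rangle\le CL/\lambda^2$. Integrating from $g/2$ to $g$ and using Eq. (16) proves Eq. (14).

For Eq. (15), observe that $F_g(\nu)+\Phi(g)$ is the relative entropy of $\nu$ with respect to $\Gamma_g$. The entropy inequality gives

$$\langle U\rangle_\nu\le F_g(\nu)+\Phi(g)+\ln\langle e^U\rangle_{\Gamma_g}.$$

We may assume that $gL$ exceeds a large constant, since otherwise Eq. (15) is trivial. The mean number of dimers under $\Gamma_g$ is $|n|$, so Eq. (17) implies $y_*\ge0.4L-C/g$.

Tilting $\Gamma_g$ by $e^{\theta U}$, with $0\le\theta\le1$, preserves translation invariance and changes activities by bounded factors. So Eq. (17) still holds, and the tilted mean of $U$ is at most $CL^2e^{-gL/20}$. Integration over $\theta$ gives the same bound for $\ln\langle e^U\rangle_{\Gamma_g}$. ∎

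### E. Density during and after the tap

*Proof of Theorem 1(a).* The bound is trivial for $t<2\tau/L$. Otherwise take $t_*$, $g$ and $\nu'$ from Lemmas 2 and 4, and restart the dynamics from $\nu'$ at time $t_*$. The resulting law stays within $CL^{-2}$ of the true one in $\ell^1$.

For the restarted process, Eqs. (9) and (14), together with $L^2/\sqrt u\le L/g$, give

$$J_{g/2}(t_*)=\frac2g\big[F_g(\nu')+\phi(g/2)\big]\le E_0+\frac{CL}{g^2}. \tag{18}$$

The right side is at most $CL^3$, and $g(t)-g\le C\ln L/L^2$. Since $J_{g/2}$ decreases, the law $\nu'_t$ at time $t$ satisfies

$$F_g(\nu'_t)\le F_{g(t)}(\nu'_t)\le F_g(\nu')+[g(t)-g]J_{g/2}(t_*)\le-\Phi(g)+2L^2/\sqrt u .$$

Equation (15) yields $1-\rho(t)\le C(L^{-1/200}+e^{-gL/20})$. This implies Eq. (4), because $g\ge t/(2\tau)$ and $Lt/\tau\le\ln L$. ∎

*Proof of Theorem 1(b).* Take $t=T$, so that $g\ge c\ln L/L$. By Eqs. (6) and (18), the final mean energy of the restarted process is at most $E_0+CL/g^2$. Equation (13) gives $\langle U\rangle\le C/g^2\le CL^2/\ln^2L$, which proves Eq. (5). ∎

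*Proof of Theorem 1(c).* Ground states have $U=0$. To see this, tile an even number of rows, $y_F-1$ or $y_F-2$, with parallel pairs of dimers, using all vertical dimers but at most one. Lay the remaining horizontal dimers row by row, and put a leftover vertical dimer on top. Then $Q_{y_F}$ is bounded by an absolute constant. By Eq. (13), ground states have $U=0$ and lie below height $2W$.

The rest is a finite-state annealing argument, in the spirit of Ref. [17], and constants may now depend on $L$. Put $\varepsilon=\tau^{-\delta}$, with $\delta>0$ small. Equations (6) and (8) give a time $t_*\in[(1-2\varepsilon)\tau,(1-\varepsilon)\tau]$ with

$$I(t_*)\le C\tau^{-1/2}\varepsilon^{-1}\ln^2\tau .$$

At this time all rates are at least $c\varepsilon$, and $e^{-g}\asymp\varepsilon$. The proof of Lemma 2 bounds the sum in Eq. (7), for range $3W$, by $C\varepsilon^{-C}\sqrt I$. This is $O(\varepsilon^A)$ for any prescribed $A$, if $\delta$ is small enough.

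As in Eq. (10), there is a dimer above $2W$ only with probability $O(\varepsilon)$. Any two of the finitely many other configurations are joined by relocations, through a fixed configuration lying between heights $2W$ and $3W$. Chaining these relocations with $A$ large shows that $\nu_{t_*}$ is within $O(\varepsilon)$ of the uniform law on ground states.

For that law, $F_{g/2}+\phi(g/2)=O(e^{-g/2})$, so $J_{g/2}(t_*)\le E_{\min}+O(\sqrt\varepsilon)$. Energies differ by integers. By Eq. (6), the final configuration is therefore a ground state with probability $1-O(\sqrt\varepsilon)$. ∎

## IV. Compaction dynamics with friction

By Eq. (2), friction lowers the horizontal rate and switches it off at $t_0=h\tau/(h+\mu)$. The outcome depends on whether this happens before or after the time $T$.

**Theorem 2.** *Let $\tau\ge L^a$ and $\mu\ge0$, where $\mu$ may depend on $L$ and $\tau$. Then Eq. (4) holds for $t\le\min(T,t_0)$. Moreover,*

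$$1-\rho_\infty\le\begin{cases}\dfrac{C}{\ln^2L}, & \text{if } h+\mu\le \dfrac{hL}{\gamma\ln L},\\[3mm] C\exp\Big(-\dfrac{hL}{200(h+\mu)}\Big), & \text{otherwise.}\end{cases}$$

*The constants do not depend on $\mu$.*

*Proof.* Detailed balance, and hence Eq. (6), holds for any horizontal rate. In the proofs of Theorem 1(a) and (b), that rate enters only through the bound $p_h(t_*)\ge c/L$ in Lemma 2. If $t\le t_0$, then $t_*\le(1-1/L)t_0$ and $p_h(t_*)\ge h/L$. So Eq. (4) holds as stated. The first case of the theorem is $t_0\ge T$, and there the proof of Eq. (5) is unchanged.

Suppose that $t_0<T$. After $t_0$ the dimers move only vertically, so they keep their columns and their order within each column. In the final state every dimer rests on the wall or on another dimer, which was also below it at time $t_0$. By induction on the final height, no dimer ends higher than it was at $t_0$. Hence $\rho_\infty\ge\rho(t_0)$, and Eq. (4) at $t_0$ gives the second case. ∎

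Thus $\rho_\infty\to1$ as $L\to\infty$ whenever $\tau\ge L^a$ and $\mu=o(L)$. For bounded $\mu$, friction changes the saturation density by at most $C/\ln^2L$. The linear decrease measured in Ref. [8] can therefore describe only shorter taps or smaller systems.

When $T/2\le t_0<T$, the final porosity is at most $CL^{-\gamma/400}$. For $\tau=L^a$ this is an inverse power of the shaking time, with constants independent of $L$.

## V. Conclusions and perspectives

We have shown that the dimer model of Ref. [8] does not obey an inverse logarithmic law for its saturation density, either for taps of sufficiently high polynomial duration in large systems or for very long frictionless taps at fixed size. The reason is geometric. One empty square of bounded size suffices to move any dimer through any packing, so removing a buried dimer costs an energy only proportional to the height of the pile. Friction of order one does not alter the large-system result.

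Our results are upper bounds on the porosity, and their constants are very large. They do not contradict the data at $L=100$, for which Eq. (1) may remain a good fit. They also say nothing about sequences of short taps.

We do not claim that the rate $1/\ln^2L$ is sharp. It arises because Eq. (6) allows all the energy released by the settling surface layer, of order $L/g^2$, to be spent on pushing vacancies back to the bottom. Excluding this would turn the power law reached at time $T$ into a power law for the frictionless saturation density, uniformly in $L$. That question, and the smallest admissible exponent $a$, remain open.

## References

[1] J. B. Knight, C. G. Fandrich, C. N. Lau, H. M. Jaeger and S. R. Nagel, Phys. Rev. E **51**, 3957 (1995).

[2] M. Nicodemi, A. Coniglio and H. J. Herrmann, Phys. Rev. E **55**, 3962 (1997).

[3] E. Caglioti, V. Loreto, H. J. Herrmann and M. Nicodemi, Phys. Rev. Lett. **79**, 1575 (1997).

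[4] G. Lumay and N. Vandewalle, arXiv:cond-mat/0405245 (2004).

[5] F. Ludewig, S. Dorbolo and N. Vandewalle, arXiv:cond-mat/0405278 (2004).

[6] J. J. Brey, A. Prados and B. Sánchez-Rey, Phys. Rev. E **60**, 5685 (1999).

[7] Y. Levin, J. J. Arenzon and M. Sellitto, Europhys. Lett. **55**, 767 (2001).

[8] C. Fusco, A. Fasolino, P. Gallo, A. Petri and M. Rovere, Phys. Rev. E **66**, 031301 (2002); arXiv:cond-mat/0207211.

[9] J. Bouttier, M. Bowick, E. Guitter and M. Jeng, arXiv:0706.1016 (2007).

[10] M. Jeng, M. J. Bowick, W. Krauth, J. Schwarz and X. Xing, arXiv:0801.4718 (2008).

[11] L. Bertini and C. Toninelli, J. Stat. Phys. **117**, 549 (2004).

[12] A. Shapira, arXiv:2301.13559 (2023).

[13] M. Z. Guo, G. C. Papanicolaou and S. R. S. Varadhan, Commun. Math. Phys. **118**, 31 (1988).

[14] M. Jerrum and A. Sinclair, SIAM J. Comput. **18**, 1149 (1989).

[15] O. J. Heilmann and E. H. Lieb, Commun. Math. Phys. **25**, 190 (1972).

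[16] C. Kenyon, D. Randall and A. Sinclair, J. Stat. Phys. **83**, 637 (1996).

[17] R. Holley and D. Stroock, Commun. Math. Phys. **115**, 553 (1988).
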